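\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\def\is{\textsc{max independent set}}
\def\pr{\noindent\textbf{Proof. }}
\def\fdm{\hfill\vrule height7pt width4pt depth1pt\medskip}

\title{\textbf{A short proof of the $O^*(1.08537^n)$ bound for \is{} in graphs of average degree at most 3}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\is{} in sparse graphs is a standard test for exact branching algorithms. Bourgeois, Escoffier, Paschos and van Rooij proved that it can be solved in time $O^*(1.08537^n)$ in connected graphs of average degree at most~3. Their analysis, like that of the later $O^*(1.0836^n)$ algorithm of Xiao and Nagamochi, follows the graph through consecutive branchings to show that a bad step is repaid by later ones. We give a short, self-contained proof of the first bound in which every branching pays for itself. It uses one reduction rule and five branching lemmata.
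\end{abstract}

\section{Introduction}

Exact algorithms for \is{} in sparse graphs have been improved many times, usually by distinguishing more local configurations. Here we keep a known bound and shorten its proof.

The problem asks for a largest set of pairwise non-adjacent vertices in a simple graph~$G$ with $n$ vertices and $m$ edges. We call such a set an \emph{optimum} and denote its size by~$\alpha(G)$. The notation $O^*(\cdot)$ omits polynomial factors.

For maximum degree~3, successive bounds include $O^*(1.1120^n)$ by F\"urer~\cite{furer}, $O^*(1.0977^n)$ by Bourgeois, Escoffier and Paschos~\cite{bep} and $O^*(1.0892^n)$ by Razgon~\cite{razgon}. Bourgeois, Escoffier, Paschos and van Rooij~\cite[Theorem~1]{bepr} obtained $O^*(1.08537^n)$ for all connected graphs of average degree at most~3. This is the theorem proved here. Their bounds for average degrees 4, 5 and~6 are built on it, and we do not revisit that step. For maximum degree~3, Xiao and Nagamochi~\cite{xn} later reached $O^*(1.0836^n)$ with a more compact algorithm, and a preprint of Issac and Jaiswal~\cite{ij} claims $O^*(1.0821^n)$. The simple algorithm of Xiao~\cite{xiao} gives $O^*(1.0919^n)$, and the path decompositions of Gaspers~\cite{gaspers} give $O^*(1.1018^n)$. Gaspers also reports two recent preprints that claim to refute the Exponential Time Hypothesis. If correct, they would supersede all these bounds asymptotically. We have not examined them and do not use them.

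The main obstacle is a 3-regular graph without triangles or 4-cycles, where branching on one vertex is too slow. In~\cite{bepr} the loss is recovered from the vertices of degree~4 that folding creates afterwards. In~\cite{xn} it is shown that bottleneck instances cannot occur consecutively. Both arguments must control what survives the reductions between two branchings.

We instead branch on such a graph in several ways at once, and this is fast enough by itself (Lemmata~\ref{hex} and~\ref{last}). Non-3-regular graphs then have no loss to repay, so their analysis, the longest part of the proof in~\cite{bepr}, shrinks to a few lines (Lemma~\ref{irregular}). We also remove small sets with few outgoing edges by a single argument (Lemma~\ref{cut}), after which most branches can be evaluated just by counting deleted vertices.

Several tools are borrowed. The measure $m-n$ and the reduction of small separators come from~\cite{furer} and are used in~\cite{bepr}. Adding the number of tree components to the measure was suggested in~\cite{xiao}. Our closures are the confining sets of~\cite{xn}, which extend the satellites of~\cite{klr}. Lemma~\ref{short} adapts rules from~\cite{bepr,xiao}. Lemma~\ref{last} starts from the classical fact that a vertex lying in no optimum has two neighbors in every optimum (see~\cite{robson}). This fact is exploited after folding in~\cite{bepr}, where the dodecahedron also appears as the exceptional graph. We prove everything we need except Brooks' theorem and the bound $\chi\le2$ on the Euler characteristic of a closed connected surface.

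\section{Graphs of average degree at most 3}

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in~$X$, and let $N[X]=X\cup N(X)$. We write $e(X)$ for the number of edges inside~$X$, $\partial X$ for the number of edges leaving~$X$, and $\alpha(X)$ for $\alpha(G[X])$. To \emph{take} an independent set~$A$ is to put it in the solution and recurse on $G-N[A]$.

\subsection{The reduction rule}

\begin{lem}\label{sep}
Let $X$ and $P$ be disjoint vertex sets with $|X|\le40$, $|P|\le2$ and $N(X)\subseteq P$. In polynomial time we can find a graph $G'$ with $\alpha(G)=\alpha(G')+\alpha(X)$. It arises from $G-X$ by deleting a subset of~$P$, or by joining or identifying the two vertices of~$P$.
\end{lem}

\pr For $B\subseteq P$ put $\varphi(B)=\alpha(X\cup B)-\alpha(X)$. Then
\[
\alpha(G)-\alpha(X)=\max_J\bigl(|J|+\varphi(P\setminus N(J))\bigr),
\]
where $J$ ranges over the independent sets of $G-X-P$. We have $\varphi(\emptyset)=0$, and adding a vertex to $B$ raises $\varphi$ by 0 or~1. If $\varphi$ is additive, delete the vertices $p\in P$ with $\varphi(p)=0$. Otherwise $P=\{p,q\}$ and $(\varphi(p),\varphi(q),\varphi(P))$ is $(1,1,1)$ or $(0,0,1)$. Join $p$ and $q$ in the first case and identify them in the second. In each case the displayed maximum equals~$\alpha(G')$.\fdm

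The \emph{reduction rule} applies Lemma~\ref{sep} to a non-empty connected set~$X$, with $P=N(X)$. The result is then a minor of~$G$. A graph is \emph{reduced} if the rule does not apply. By considering a component of $G[X]$, we see that in a reduced graph
\begin{equation}\label{three}
\partial X\ge|N(X)|\ge3\qquad\text{whenever }1\le|X|\le40 .
\end{equation}
In particular, all degrees are at least~3 and all components have more than 40 vertices.

\subsection{The measure}

Let $\tau(G)$ be the number of components of $G$ that are trees. Our measure is
\[
k(G)=m-n+\tau(G)=\max_{U\subseteq V(G)}\bigl(e(U)-|U|\bigr)\ge0 .
\]
The two expressions agree because a non-empty subset of a component can be grown to the whole component, gaining at least one edge with each vertex. The second expression shows that deletions and contractions never increase~$k$, and that adding an edge increases it by at most~1.

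For a vertex set $S$ let $D(S)=k(G)-k(G-S)$. This integer is non-decreasing in~$S$. We write $D[A]$ for $D(N[A])$, the gain from taking~$A$. Let $\overline S$ consist of $S$ and the vertices of the tree components of $G-S$, so that $D(\overline S)=D(S)$. Put $w(S)=\sum_{v\in S}(d(v)-2)$, where $d(v)$ is the degree of~$v$. In a reduced graph $w(S)\ge|S|$, and counting the edges that meet $S$ gives
\begin{equation}\label{gain}
2D(S)=w(S)+\partial S-2\tau(G-S)=w(\overline S)+\partial\overline S .
\end{equation}

A branching has \emph{vector} $(d_1,\dots,d_r)$ if its $i$-th branch lowers $k$ by at least~$d_i$. It is \emph{good} if $\sum_i\gamma^{-d_i}\le1$, where $\gamma=1.178$. Omitting branches keeps it good. From
\[
\begin{array}{c|ccccccccc}
d&3&4&5&6&7&8&9&11&12\\ \hline
\gamma^{-d}<&.612&.520&.441&.375&.318&.270&.229&.165&.141
\end{array}
\]
we see that the following vectors are good:
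\begin{gather*}
(3,6),\quad(4,5),\quad(5,6,11),\quad(7,7,9),\\
(8,8,9,9),\quad(9,9,11,11,11),\quad(5,8,12,12).
\end{gather*}
Since $\gamma^{4.25}>2$, so is any vector of at most $2^t$ entries, each at least $4.25t$.

\subsection{Forced vertices}

Call a set \emph{forced} if it lies in every optimum. A \emph{child} of an independent set~$A$ is a vertex with exactly one neighbor in~$A$. If $A$ is forced and $u$ is a child, then every optimum contains a neighbor of $u$ outside $N[A]$. Otherwise $u$ could replace its neighbor in~$A$.

Starting from any independent set~$A$, repeat the following step: if some child has exactly one neighbor outside $N[A]$, add that neighbor to~$A$. If a child of the final set has no neighbor outside $N[A]$, the process \emph{fails}. Otherwise we call the final set the \emph{closure} of the initial one. Every child of a closure $A$ has at least two neighbors outside $N[A]$.

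By the observation above, a forced set has a closure, and that closure is forced. We only take a closure to cover the case that the initial set is forced. Such a branch is therefore omitted whenever the process fails.

\subsection{Branching on graphs that are not 3-regular}

From here to the end of Section~\ref{seclast}, $G$ is connected and reduced.

\begin{lem}\label{irregular}
If $G$ has a vertex $v$ of degree at least~4, it has a branching with vector $(3,6)$.
\end{lem}

\pr Either some optimum avoids $v$ or $\{v\}$ is forced. So we delete~$v$, or we take the closure $A$ of~$\{v\}$. The graph $G-v$ has minimum degree at least~2, so the first branch gains $d(v)-1\ge3$.

Let $S=N[v]$, so that $w(S)\ge6$. If $w(\overline S)\ge8$ or $w(N[A])\ge8$, then $D[A]\ge6$ by (\ref{three}) and~(\ref{gain}). Assume both weights are at most~7. Then $\tau(G-S)\le1$, and by~(\ref{gain}) it suffices to show that $\partial S\ge8$.

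If $A=\{v\}$, this holds because all neighbors of $v$ are children. Otherwise $A=\{v,u\}$ and $N[A]=S\cup\{u\}$, where $v$ has degree~4 and the other five vertices have degree~3. Three neighbors of $v$ are adjacent to~$u$. The fourth is a child, so it has no neighbor in $N(v)$. An edge $ab$ among the first three would give $N(\{a,b\})=\{u,v\}$, contrary to~(\ref{three}). Hence $N(v)$ is independent and $\partial S=8$.\fdm

\subsection{Branching on 3-regular graphs with a small cut}

From now on $G$ is also 3-regular, so $w(S)=|S|$. Call a non-empty set $X$ \emph{dense} if $\partial X\le5$ and $5.5(\partial X-2)\le|X|\le40$.

\begin{lem}\label{cut}
If $G$ has a dense set, it has a good branching.
\end{lem}

\pr Let $X$ be a largest dense set and let $c=\partial X$. Split $N(X)$ into two vertices $p,q$ and a set $T$ of size~$t$, where $1\le t\le c-2$. For each independent $J\subseteq T$, form a branch that takes $J$, deletes the rest of~$T$, and applies Lemma~\ref{sep} to what remains of $X$ and of $\{p,q\}$. Each resulting graph is a minor of $(G-X-T)+pq$, so each branch gains at least $D(X\cup T)-1$. We show that this is at least $4.25t$.

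If $|X|\ge32$, this follows from~(\ref{gain}), as $t\le3$. Let $|X|\le31$. By the choice of~$X$, every proper superset $Y$ with $|Y|\le40$ has $\partial Y>c$. Adding one or two vertices to $X$ therefore shows that each vertex of $N(X)$ has a single neighbor in~$X$, and that $N(X)$ is independent. Thus $t=c-2$ and $\partial(X\cup T)=c+t\le8$.

A tree component of $G-X-T$ with $s$ vertices would send $s+2$ edges to $X\cup T$, so $s\le6$. Adding it to $X\cup T$ would give a set $Y$ with $|Y|\le40$ and $\partial Y\le c+t-3\le c$. Hence there is no such component, and
\[
2D(X\cup T)-2=(|X|+t)+(c+t)-2=|X|+3t\ge8.5t,
\]
as required.\fdm

From now on we also assume that $G$ has no dense set. For $|X|\le40$, the conditions $|X|\ge6$, $|X|\ge11$ and $|X|\ge17$ then imply $\partial X\ge4$, $\partial X\ge5$ and $\partial X\ge6$, respectively. Together with (\ref{three}), (\ref{gain}) and the integrality of~$D$, this gives, for every set~$S$,
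\begin{equation}\label{tab}
\begin{array}{r|ccccccc}
\text{if }|\overline S|\ge&4&6&9&11&12&16&17\\ \hline
\text{then }D(S)\ge&4&5&7&8&9&11&12
\end{array}
\end{equation}
For an edge $vx$, put $A_{vx}=N(\{v,x\})$. We shall use three consequences of 3-regularity.
\begin{itemize}
\item[(a)] If no optimum contains $v$ or $x$, then $A_{vx}$ is forced. Indeed, a vertex with at most one neighbor in an optimum can be swapped into it.
\item[(b)] If $A$ is a closure, both ends of any edge inside $N(A)$ have two neighbors in~$A$, since neither end can be a child.
\item[(c)] If $A$ is independent, then $\partial N[A]=3|N(A)|-3|A|-2e(N(A))$.
\end{itemize}

\subsection{Branching on triangles and 4-cycles}

\begin{lem}\label{short}
If $G$ has a triangle or a 4-cycle, it has a branching with vector $(4,5)$ or can be solved in polynomial time.
\end{lem}

\pr Call two vertices \emph{twins} if they have the same neighbors. By~(\ref{tab}), $D[v]\ge4$ for every vertex~$v$. If $x$ is on no triangle and has no twin, then $D[x]\ge5$. Indeed, $\partial N[x]=6$ and every tree component of $G-N[x]$ has at least two vertices, so (\ref{gain}) or~(\ref{tab}) applies. It thus suffices to find such an $x$ and a neighbor $v$ for which $A_{vx}$ is not independent. By~(a), we can then take $v$ or take~$x$.

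If some $v$ has a twin $v'$, choose any neighbor $x$ of~$v$. By~(\ref{three}), applied to $N[v]\cup\{v'\}$, the vertices of $N(v)$ have distinct third neighbors outside this set. So $x$ is on no triangle and has no twin. As $vx$ lies on a 4-cycle, $A_{vx}$ is not independent.

Suppose there are no twins. If there is no triangle, choose an edge $vx$ of a 4-cycle. If some but not all vertices lie on triangles, choose an edge $vx$ with $v$ on a triangle and $x$ on none.

Finally, suppose every vertex is on a triangle. The triangles are disjoint, since the ends of a shared edge would violate~(\ref{three}). By Brooks' theorem, a connected 3-regular graph other than $K_4$ has a 3-coloring, and one can be found in polynomial time~\cite{lovasz}. Each color class meets every triangle and is therefore an optimum.\fdm

\subsection{Branching on 6-cycles}

We may now assume that $G$ has girth at least~5. No vertex outside $N[v]$ has two neighbors in $N[v]$, so $D[v]=5$ for every~$v$ by~(\ref{gain}).

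\begin{lem}\label{hex}
If $G$ has a 6-cycle, it has a good branching.
\end{lem}

\pr Let $C=v_1\dots v_6$ be the cycle and let $u_i$ be the neighbor of $v_i$ outside~$C$, with indices modulo~6. By the girth condition, $u_i$ is not adjacent to $u_{i+1}$, and it can coincide only with $u_{i+3}$.

\medskip\noindent\textbf{Case 1.} Two of the $u_i$ coincide, say $u_1=u_4=u$.

Let $u'$ be the third neighbor of~$u$. By~(a), we may take~$u$, or~$u'$, or the closure $A$ of $A_{uu'}$. We show that this gives the vector $(5,6,11)$.

The set $N[u']$ is disjoint from~$C$. The component of $G-N[u']$ containing $C$ has positive measure, since otherwise $D(N[u']\cup C)=D[u']=5$, contrary to~(\ref{tab}). In this component $v_1$ and $v_4$ have degree~2. Applying the reduction rule to each of them identifies $v_2$ with $v_6$ and $v_3$ with~$v_5$. This turns $C$ into a single edge, removing four vertices and at least five edges. So the second branch gains at least~6.

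For the third branch it suffices, by~(\ref{tab}), to show that $|N[A]|\ge16$. Suppose not. The set $Z=\{u,u',v_2,v_3,v_5,v_6\}$ lies in $N(A)$ and spans three disjoint edges. By~(b) it sends 12 edges to~$A$. If $|A|\le5$, then $\partial(A\cup Z)=3|A|-12\le3$. If $|A|\ge6$, then $|N(A)|\le9$, and $\partial N[A]\le3$ by~(c). Either set has between 10 and 15 vertices, so it is dense, a contradiction.

\medskip\noindent\textbf{Case 2.} The set $U=\{u_1,\dots,u_6\}$ has six elements.

Put $P_1=\{v_1,v_3,v_5\}$, $P_2=\{v_2,v_4,v_6\}$ and
\[
Q_i=\{v_i,v_{i+3}\}\cup\bigl(U\setminus\{u_i,u_{i+3}\}\bigr)\qquad(i=1,2,3).
\]
Let $I$ be any optimum with $|I\cap C|$ as large as possible. Then $I\cap C$ is a maximal independent set of~$C$, since otherwise some $v_j$ could replace~$u_j$. So it is $P_1$, $P_2$ or a pair $\{v_i,v_{i+3}\}$. In the last case $Q_i\subseteq I$. For instance, if $i=1$ and $u_2\notin I$, replacing $v_1$ by $v_2$ gives an equally good optimum that meets $C$ in the non-maximal set $\{v_2,v_4\}$.

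We therefore take $P_1$, or $P_2$, or one of those $Q_i$ that are independent. As $|N[P_i]|=9$ and $N[Q_i]\supseteq C\cup U$, table~(\ref{tab}) gives $D[P_i]\ge7$ and $D[Q_i]\ge9$. If at most one $Q_i$ is independent, we have the vector $(7,7,9)$.

If some vertex $z$ is adjacent to $u_1,u_3,u_5$, then $I$ cannot contain~$Q_1$, because $v_3,v_5,z$ could replace $v_4,u_3,u_5$. By symmetry all three $Q_i$ can be omitted, and we are done. The same holds for $u_2,u_4,u_6$. So assume neither triple has a common neighbor. Each of $u_2,u_4,u_6$ has at most two neighbors in $N[P_1]$, so $G-N[P_1]$ now has no isolated vertex. By~(\ref{gain}),
\[
D[P_1]=9-e_1-\tau_1,\quad\text{where } e_1=e(\{u_1,u_3,u_5\}),\ \ \tau_1=\tau(G-N[P_1]).
\]
Two possibilities remain. In both, the bound for $P_1$ holds for $P_2$ by symmetry.
\begin{itemize}
\item \emph{Exactly two $Q_i$ are independent.} The three pairs from $\{u_1,u_3,u_5\}$ lie in three different~$Q_i$, so $e_1\le1$. Hence $D[P_1]\ge8$: by the formula if $\tau_1=0$, and by~(\ref{tab}) with $9+2$ vertices otherwise. The vector is $(8,8,9,9)$.
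\item \emph{All three are independent.} Then so is~$U$. A leaf of $G-N[P_1]$ is adjacent to two of $u_1,u_3,u_5$, so two adjacent leaves would lie on a triangle. Every tree component thus has at least three vertices, and $D[P_1]\ge9$ by the formula or by~(\ref{tab}). The four vertices of $Q_i\cap U$ have four distinct pairs of neighbors outside $C\cup U$, and these pairs cover at least four vertices. So $|N[Q_i]|\ge16$, and the vector is $(9,9,11,11,11)$.\fdm
\end{itemize}

\subsection{Branching on the remaining 3-regular graphs}\label{seclast}

\begin{lem}\label{last}
If $G$ has no cycle of length 3, 4 or 6, it has a branching with vector $(5,8,12,12)$.
\end{lem}

\pr A path with two edges lies on at most one 5-cycle, since two such cycles would yield a 4-cycle or a 6-cycle. Suppose each of the $3n$ such paths lies on one. Gluing a disc into each of the $3n/5$ cycles of length~5 then gives a closed connected surface. Its Euler characteristic is $n-3n/2+3n/5=n/10\le2$, whereas $n>40$. So some path $xvy$ lies on no 5-cycle. We take one of
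\[
\{v\},\qquad\{x,y\},\qquad\text{the closure of }A_{vx},\qquad\text{the closure of }A_{vy}.
\]
Write $N(v)=\{x,y,z\}$ and $N(x)=\{v,a,b\}$, so that $A_{vx}=\{y,z,a,b\}$.

To see that the four branches suffice, suppose that no optimum contains $v$ and none contains both $x$ and~$y$. By symmetry, some optimum avoids~$x$. Every such optimum contains $y$ and~$z$, or else $v$ could be swapped in. It also contains $a$ and~$b$, or else $x$ could be swapped in while keeping~$y$. So $\alpha(G-x)=\alpha(G)$ and $A_{vx}$ is forced in $G-x$. As $x$ has two neighbors in $A_{vx}$, the closure process is the same in $G$ and in $G-x$. The third branch therefore finds an optimum.

The first branch gains~5. The set $N[\{x,y\}]$ induces a tree on 7 vertices and has 9 outgoing edges. An outside vertex with two neighbors in it would close a 4-cycle or a 6-cycle. Hence no tree component arises, and the second branch gains~8. By symmetry, it remains to show that $D[A]\ge12$ for the closure $A$ of $A_{vx}$.

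Put $S=N[A_{vx}]$, $L=N(\{y,z\})\setminus\{v\}$ and $R=N(\{a,b\})\setminus\{x\}$, so that $|L|=|R|=4$. Each vertex of $L\cap R$ gives a 5-cycle through the edge~$vx$, and hence through the path $xvz$. Thus $j=|L\cap R|\le1$ and $|S|=14-j$. As there is no 4-cycle or 6-cycle:
\begin{itemize}
\item[($*$)] No edge joins a vertex of $L$ to a vertex of~$R$. A vertex outside $S$ has at most one neighbor in $L$ and at most one in~$R$.
\end{itemize}

\noindent\textbf{Case 1.} The set $L\cup R$ is independent.

Here $\partial S=16-3j$, so $D[A]\ge D(S)=15-2j-\tau(G-S)$. This is enough if $\tau(G-S)\le1$. By~($*$), $G-S$ has no isolated vertex. So if $\tau(G-S)\ge2$, then $|\overline S|\ge17$ and (\ref{tab}) applies.

\medskip\noindent\textbf{Case 2.} There is an edge $gh$ inside $L\cup R$.

By~($*$), both ends lie in $L\setminus R$ or both lie in $R\setminus L$. What follows is symmetric in the two sides, so let $g,h\in L\setminus R$, with $g$ adjacent to $y$ and $h$ to~$z$. By~(b), the third neighbors $g'$ of $g$ and $h'$ of $h$ belong to~$A$. They are distinct and lie outside~$S$. By~($*$), each of them has a neighbor outside~$S$. Thus $|N[A]|\ge|S|+3\ge16$.

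By~(\ref{tab}) we are done unless $|\overline{N[A]}|=16$. In that event $G-N[A]$ has no tree component, $L\cap R$ is a single vertex~$f$, and $N[A]=S\cup\{g',h',s\}$, where $s$ is adjacent to both $g'$ and~$h'$. In particular $|A|=6$ and $|N(A)|=10$. The third neighbors $r$ of $g'$ and $r'$ of $h'$ lie in~$R$.

By~(b), an edge inside $N(A)$ other than $vx$ and $gh$ must join two of $f,s,r,r'$. There is no such edge:
\begin{itemize}
\item $fr$ and $fr'$ are excluded by~($*$);
\item $sr$ and $sr'$ would close triangles;
\item $rr'$ would close the 6-cycle $r\,g'g\,h\,h'r'$;
\item $sf$ would close the 6-cycle $s\,f\,z\,h\,g\,g'$ or $s\,f\,y\,g\,h\,h'$.
\end{itemize}
So (c) gives $\partial N[A]=30-18-4=8$, and $D[A]=(16+8)/2=12$.\fdm

\subsection{The algorithm and its running time}

The algorithm applies the reduction rule as long as possible. If the graph is not yet empty, it picks a component and uses the first of Lemmata~\ref{irregular}--\ref{last} that applies to it. The component is either solved and removed, or branched on. The other components are carried along unchanged, which is harmless because $\alpha$ and $k$ are additive over components.

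Each step takes polynomial time, since it only involves sets of bounded size, closures or a Brooks coloring. Each step removes a vertex, so the recursion has depth at most~$n$. No step increases~$k$ and every branching is good, so by induction the search tree has at most $\gamma^{k(G)}$ leaves.

This computes $\alpha(G)$. To obtain an optimum, go through the vertices and delete each one whose removal preserves~$\alpha$. This needs $n$ further calls, on graphs of no larger measure. Finally, a connected graph of average degree at most~3 has $k=\max(0,m-n)\le n/2$, and $\sqrt{1.178}<1.08537$. We have proved the following.

\begin{theo}
\is{} can be solved deterministically, in polynomial space and in time $O^*(1.178^{\,m-n+\tau(G)})$, on every graph~$G$. In particular, it can be solved in time $O^*(1.08537^n)$ on connected graphs of average degree at most~3.
\end{theo}

\section{Conclusion}

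The bound of~\cite{bepr} needs no amortization between branchings. Once 3-regular graphs are handled in a single step, the vectors $(3,6)$ and $(4,5)$ suffice for vertices of higher degree and for triangles and 4-cycles. We have made no attempt to keep the polynomial factor small. We do not know whether an argument of the same kind reaches the $O^*(1.0836^n)$ bound of~\cite{xn}.

\end{document}
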